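\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\FF{\mathbb F}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\s{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\inv{^{-1}}
\newcommand\fP{\mathfrak P}
\newcommand\Gri{\overline{\mathfrak G}}
\newcommand\ar{^{\mathrm{arith}}}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\cchar{char}

\begin{document}

\title[The Grigorchuk Group as an Iterated Galois Group]{The Grigorchuk Group and Iterated Galois Groups\\ of Artin--Schreier Maps}
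\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the closure of the first Grigorchuk group is the iterated Galois group of a quadratic rational map in every characteristic, and we list all such maps. We also determine the iterated Galois group, its Hausdorff dimension, and the constant field extension for every rational map which is a Galois cover of degree $p$ in characteristic $p$. This includes all separable quadratic maps in characteristic $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a perfect field with algebraic closure $k$, let $f\in K(x)$ be a separable rational map of degree $d\geq 2$, and let $t$ be transcendental over $K$. The solutions of the equations $f^\ell(x)=t$, for $\ell\geq0$, are the vertices of a rooted $d$-ary tree. The groups
\[
 G_f:=\Gal\big(k(f^{-\infty}(t))/k(t)\big)\ \subseteq\ G_f\ar:=\Gal\big(K(f^{-\infty}(t))/K(t)\big)
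\]
act faithfully on this tree. They are the \emph{geometric} and \emph{arithmetic iterated Galois groups} of $f$, also known as its profinite iterated monodromy groups. Their quotient is $\Gal(\widehat K_f/K)$, where $\widehat K_f:=k\cap K(f^{-\infty}(t))$ is the \emph{constant field}.

Which groups of tree automorphisms arise in this way? This inverse problem is discussed by Radi~\cite{Radi}, and Boston and Jones~\cite{BJ} raised the corresponding question for arboreal representations. The most prominent test case is the \emph{first Grigorchuk group} $\mathfrak G$. It acts on the binary tree and is generated by
\[
 \mathsf a=\s,\qquad \mathsf b=(\mathsf a,\mathsf c),\qquad \mathsf c=(\mathsf a,\mathsf d),\qquad \mathsf d=(1,\mathsf b),
\]
where $\s$ exchanges the two halves of the tree. It is an infinite torsion group~\cite{G80} of intermediate growth~\cite{G84}, and its closure $\Gri$ is its profinite completion~\cite{G00}.

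In this paper we solve the inverse problem for $\Gri$ in every characteristic. In characteristic $2$ the Klein four-group $\{1,\mathsf b,\mathsf c,\mathsf d\}$ appears as a wild inertia group. This leads to a second problem, that of computing iterated Galois groups when the characteristic divides the degree. Pink's work on quadratic maps~\cite{Pink1,Pink2} excludes characteristic $2$. We settle that case completely, together with its analog in degree and characteristic $p$.

\subsection{Results}

\begin{theorem}\label{thm: grigorchuk}
Let $f\in k(x)$ be separable of degree $2$. Then $G_f=\Gri$ for some labeling of the tree if and only if $f$ is M\"obius conjugate to one of the following maps.
\begin{enumerate}
\item ($\cchar k\neq2$) The maps
\[
 f_\nu(x)=\nu\,\frac{2-(\nu+1)x^2}{(\nu+1)x^2-2\nu},\qquad\text{where}\quad \nu^6+6\nu^5+17\nu^4+24\nu^3+12\nu^2+4=0.
\]
\item ($\cchar k=2$) The maps $\omega(x+1/x)$, where $\omega^2+\omega+1=0$.
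\end{enumerate}
If $\nu\in K$, the constant field of $f_\nu$ is $K\big(\sqrt{2+2f_\nu(\nu)}\big)$. If $\omega\in K$, the constant field of $\omega(x+1/x)$ is $K\FF_{16}$.
\end{theorem}

Specializing $t$ realizes the Grigorchuk group as an arboreal Galois group over a number field.

\begin{corollary}\label{cor: specialization}
Let $f$ be one of the maps in Theorem~\ref{thm: grigorchuk}, let $L$ be any field containing $\widehat K_f$, and let $\alpha\in L$ not be post-critical. Then
\[
 \Gal\big(L(f^{-\infty}(\alpha))/L\big)=\Gri\quad\Longleftrightarrow\quad[L(f^{-3}(\alpha)):L]=2^7 .
\]
If $L$ is the number field $\QQ\big(\nu,\sqrt{2+2f_\nu(\nu)}\big)$, this holds for all $\alpha$ outside a thin set, and each of the resulting extensions is ramified at only finitely many primes.
\end{corollary}

Now let $\cchar K=p>0$ and put $\wp(x):=x^p-x$. We call $f$ an \emph{Artin--Schreier map} if $K(x)/K(f(x))$ is Galois of degree $p$. Every separable quadratic map in characteristic $2$ is one. We choose a coordinate over $K$ in which $x\mapsto x+1$ generates the deck group. Then $c_0:=\infty$ is the only critical point, and we write $c_i:=f^i(c_0)$. There are three cases.
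\begin{itemize}
\item \emph{Periodic:} $c_0$ has exact period $n$. We define $\mu\in K^\times$ by $f^n(x)\sim\mu x^p$ at $\infty$.
\item \emph{Preperiodic:} $c_0$ is strictly preperiodic, and the multiplier $\lambda$ of the cycle it lands on is algebraic over $\FF_p$. Let $1\leq m<n$ be minimal with $c_{m+1}=c_{n+1}$, and let $h=\sum_{j=0}^e h_jz^j$ be the minimal polynomial of $\lambda$ over $\FF_p$. Put
\[
 r:=n-m,\qquad D:=m+re.
\]
\item \emph{Generic:} the orbit of $c_0$ is infinite, or it is strictly preperiodic with $\lambda$ transcendental over $\FF_p$.
\end{itemize}
We write $S$ for the shift $(u_0,u_1,\ldots)\mapsto(u_1,u_2,\ldots)$ on sequences in $\FF_p$. We write $W$ for the infinitely iterated wreath product of $C_p=\langle\s\rangle$ (see Section~\ref{sec: prelim}).

\begin{theorem}\label{thm: presentation}
Let $f$ be an Artin--Schreier map. For a suitable labeling of the tree, $G_f$ is as follows.
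\begin{enumerate}
\item (Generic) $G_f=W$.
\item (Periodic) $G_f$ is topologically generated by the elements
\[
 \beta_i(u)=\begin{cases}\s^{u_0}\big(\beta_n(Su),\ldots,\beta_n(Su)\big)&\text{if }i=1,\\ \big(\beta_{i-1}(u),1,\ldots,1\big)&\text{if }1<i\leq n,\end{cases}
\]
where $u$ ranges over all sequences in $\FF_p$.
\item (Preperiodic) $G_f$ is topologically generated by the elements
\[
 \beta_i(u)=\begin{cases}\s^u&\text{if }i=1,\\ \big(\beta_m(u_0),\beta_n(Su),1,\ldots,1\big)&\text{if }i=m+1,\\ \big(\beta_{i-1}(u),1,\ldots,1\big)&\text{for the other }i\leq n.\end{cases}
\]
Here $u$ ranges over $\FF_p$ if $i\leq m$, and over the sequences with $h(S)u=0$ if $i>m$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex: sunic}
For $\lambda\in K^\times$ the map $1/(1+\lambda\wp(x))$ has critical orbit $\infty\mapsto0\mapsto1\mapsto1$, with multiplier $\lambda$. If $\lambda$ is algebraic, its group is the closure of \v Suni\'c's group $G_{p,h}$~\cite{Sunic}, after negating the letters of the alphabet. For $p=3$ and $\lambda=1$ this is the Fabrykowski--Gupta group. If $\lambda$ is transcendental, the same portrait gives all of $W$.

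For $p=2$, the substitution $x\mapsto x/(x+1)$ turns the map into $\lambda\inv(x+1/x)$. When $h=z^2+z+1$, the three nontrivial elements $\beta_2(u)$ are $\mathsf b,\mathsf c,\mathsf d$.
\end{example}

In the preperiodic case, we translate the coordinate and scale it by an element of $\FF_p^\times$ so that
\begin{equation}\label{eq: normal form}
 f(x)=\frac{a}{\wp(x)-b},\qquad c_1=0,\qquad c_n=c_m+1 .
\end{equation}
We then set
\[
 \delta:=\begin{cases}3&\text{if }p=2\text{ and }m=1,\\ p&\text{otherwise,}\end{cases}
 \qquad
 \kappa:=\begin{cases}a&\text{if }m=1,\\ a\,(f^{m-1})'(0)/(c_mc_n)&\text{if }m\geq2.\end{cases}
\]
The subcase $p=D=2$ consists of the conjugates of the Latt\`es map $x+1/x$, and we list it separately. Let $[\ell]:=(p^\ell-1)/(p-1)$, and let $G_{f,\ell}$ be the group induced by $G_f$ on the first $\ell$ levels. The \emph{Hausdorff dimension} of $G_f$ is $\lim_\ell\log_p|G_{f,\ell}|/[\ell]$.

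\begin{theorem}\label{thm: table}
The invariants of an Artin--Schreier map are given by the following table. In the last two rows the order formula holds for $\ell\geq D$.
\begin{center}
\renewcommand\arraystretch{1.6}
\begin{tabular}{|l|l|l|l|}
\hline
 & $\log_p|G_{f,\ell}|$ & dimension & $\widehat K_f$\\ \hline
Generic & $[\ell]$ & $1$ & $K$\\ \hline
Periodic & $[\ell]-\sum_{1\leq j\leq \ell/n}(p^{\ell-jn}-1)$ & $1-\frac{p-1}{p^n-1}$ & $K\big((\mu\wp)^{-\infty}(0)\big)$\\ \hline
Preperiodic & $[\ell]-\delta[\ell-D]$ & $1-\frac{\delta}{p^D}$ & $K(\wp\inv\kappa)$\\ \hline
Latt\`es & $\ell+1$ & $0$ & $\bigcup_jK\FF_{2^{2^j}}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\subsection{Related work}

Nekrashevych~\cite{Nek} describes $\mathfrak G$ as the iterated monodromy group of a topological system lying over the Ulam--von Neumann map of an interval. That system is not a rational map, and we know of no earlier realization of $\Gri$ as the iterated Galois group of one. Grigorchuk~\cite{G05} showed that $\Gri$ is defined by patterns of depth four. \v Suni\'c~\cite{Sunic} proved the analogous statement for the groups $G_{p,h}$ and computed their Hausdorff dimensions. Thus the dimensions in Theorem~\ref{thm: table} with $(m,n)=(1,2)$ are known once the groups have been identified.

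Iterated Galois groups have been computed for several tame families: quadratic polynomials and post-critically infinite quadratic maps~\cite{Pink1,Pink2}, unicritical polynomials~\cite{AH}, many cubic polynomials~\cite{HLW}, and particular quadratic maps such as the one in~\cite{EKO}. In characteristic $2$, Juul~\cite{Juul} proved that a general quadratic rational map has full Galois group up to any given level, and that quadratic polynomials do not. Additive and affine polynomials are studied in~\cite{FL,Ted}.

The principle of \emph{semirigidity}, that the group is determined by the conjugacy classes of its inertia generators, is due to Pink~\cite{Pink1}. Our proof of Theorem~\ref{thm: semirigidity} adapts the induction used by Adams and Hyde~\cite[\S4]{AH}, and we use their algebraic paths~\cite[\S3]{AH}. In our setting inertia need not be cyclic or even finitely generated, so we work with homomorphisms in place of elements. For $\lambda=1$, our preperiodic model groups are among those of~\cite{Pink1,AH}.

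Two further precedents should be mentioned. Garcia and Stichtenoth~\cite{GS} exploited the good behavior of Artin--Schreier equations with simple poles in towers. Fari\~na-Asategui~\cite{FA} proved that branch iterated Galois groups have finite constant field extensions.

\subsection{Directions for future work}

Theorem~\ref{thm: presentation} computes the group of any given Artin--Schreier map. We have not determined which triples $(m,n,\lambda)$ occur beyond Example~\ref{ex: sunic}, and Lemma~\ref{lem: no 231} shows that some do not. We also do not know which other groups $G_{2,h}$ have closures that are iterated Galois groups in characteristic zero.

\subsection{Overview}

Section~\ref{sec: prelim} collects facts about $W$. In Section~\ref{sec: galois} we compute the inertia groups of an Artin--Schreier map and find recurrences that they satisfy up to conjugacy. Section~\ref{sec: models} proves semirigidity and Theorem~\ref{thm: presentation}, and Section~\ref{sec: levels} proves Theorem~\ref{thm: table}. Section~\ref{sec: grigorchuk} gives a criterion for recognizing $\Gri$ and proves Theorem~\ref{thm: grigorchuk}.

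\section{Preliminaries}\label{sec: prelim}

Fix a prime $p$. Throughout, subgroups are closed, homomorphisms are continuous, and generation is topological. The symbol $H^p$ denotes a direct power.

\subsection{Iterated wreath products}

The pro-$p$ group $W=C_p\ltimes W^p$ acts on words in the alphabet $\FF_p$. The element $g=\s^j(g_0,\ldots,g_{p-1})$ sends $xv$ to $(x+j)\,g_x(v)$. The $g_x$, and their iterates $g_v$ for words $v$, are the \emph{sections} of $g$. We call $j$ the \emph{label} of $g$ at the root, and the label at $v$ is the root label of $g_v$. A subgroup is \emph{self-similar} if it contains all sections of its elements. For $p=2$, $W$ is the full automorphism group of the tree.

Let $\St_\ell$ be the stabilizer of level $\ell$, and let $H_\ell$ be the image of a subgroup $H$ in $W/\St_\ell$. Put $\Delta g:=(g,\ldots,g)$. The centralizer of $\s$ is $\langle\s\rangle\times\Delta W$. If $g=\s(g_0,\ldots,g_{p-1})$ has order $p$, then $g=w\s w\inv$ with $w=(1,g_0,g_1g_0,\ldots)\in\St_1$.

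Define homomorphisms $\chi_\ell:W\to\FF_p$ by $\chi_1(g)=j$ and $\chi_{\ell+1}(g)=\sum_x\chi_\ell(g_x)$.

\begin{lemma}\label{lem: frattini}\
\begin{enumerate}
\item Subgroups which normally generate a pro-$p$ group generate it.
\item Suppose $\chi_1,\ldots,\chi_D$ are linearly independent on $H\subseteq W$. Then $H_D=W_D$. If moreover $H\subseteq M\subseteq W$ and $M$ is generated by $D$ elements, then $H=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maximal subgroups of a pro-$p$ group are normal, which gives (1). If $M$ has $D$ generators, then $(\chi_1,\ldots,\chi_D)$ identifies its Frattini quotient with $\FF_p^D$. As $H$ maps onto this quotient, $H=M$. The same argument applies to $W_D$, which is generated by the $D$ elements $\s$, $(\s,1,\ldots,1)$, and so on.
\end{proof}

\subsection{Comparing self-similar groups}

The numbers $d_\ell$ in the next proof are a standard tool for computing Hausdorff dimensions; compare~\cite{PR,Sunic}.

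\begin{lemma}\label{lem: sandwich}
Let $H,H'\subseteq W$ be self-similar, with $wHw\inv\subseteq H'$ for some $w\in W$. Suppose that for some $D\geq1$ and $\delta\geq0$,
\[
 H_D=W_D,\qquad [H^p:H\cap\St_1]\leq p^\delta,\qquad [W_{D+1}:H'_{D+1}]\geq p^\delta .
\]
Then $wHw\inv=H'$, and $\log_p|H_\ell|=[\ell]-\delta[\ell-D]$ for $\ell\geq D$.
\end{lemma}

\begin{proof}
Let $d_\ell(H):=\log_p[H_\ell^p:(H\cap\St_1)_{\ell+1}]$, so that
\begin{equation}\label{eq: order recursion}
 \log_p|H_{\ell+1}|=1+p\log_p|H_\ell|-d_\ell(H),
\end{equation}
and likewise for $H'$. Indices do not increase under surjections. Hence $d_\ell(H)\leq\delta\leq d_D(H')\leq d_\ell(H')$ for $\ell\geq D$. Since $H_D=H'_D$, induction gives $|H'_\ell|\leq|H_\ell|$ for all $\ell$. The containment forces equality throughout. So $d_\ell(H)=\delta$ for $\ell\geq D$, and the formula follows from \eqref{eq: order recursion}.
\end{proof}

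\section{Iterated Galois groups}\label{sec: galois}

\subsection{Self-similarity}

Let $f$ be either an Artin--Schreier map, or a quadratic map with deck transformation $x\mapsto-x$ in characteristic other than $2$. In the second case we take $p=2$. Let $\Omega$ be an algebraic closure of $k(t)$, and put $\Gamma_K:=\Aut(\Omega/K(t))$ and $\Gamma:=\Gamma_k$.

Choose $t_0\in f\inv(t)$. For $x\in\FF_p$ let $t_x:=t_0+x$ in the first case and $t_x:=(-1)^xt_0$ in the second. Choose $k$-automorphisms $\pi_x$ of $\Omega$ with $\pi_x(t)=t_x$. For $\gamma\in\Gamma_K$ define $\ve(\gamma)\in\FF_p$ and $\gamma|_x\in\Gamma_K$ by
\[
 \gamma(t_x)=t_{x+\ve(\gamma)},\qquad \gamma|_x:=\pi_{x+\ve(\gamma)}\inv\,\gamma\,\pi_x .
\]
Identify the word $x_1\cdots x_\ell$ with the point $\pi_{x_1}\cdots\pi_{x_\ell}(t)$ of $f^{-\ell}(t)$. The Galois action on the tree becomes a homomorphism $\rho:\Gamma_K\to W$ with
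\[
 \rho(\gamma)=\s^{\ve(\gamma)}\big(\rho(\gamma|_0),\ldots,\rho(\gamma|_{p-1})\big).
\]
In particular $G_f=\rho(\Gamma)$ and $G_f\ar=\rho(\Gamma_K)$ are self-similar subgroups of $W$.

\subsection{Level characters}

In the Artin--Schreier case, a function $\psi\in K(t)$ defines a character $\langle\psi\rangle:\Gamma_K\to\FF_p$ by $\gamma\mapsto\gamma z-z$, where $\wp(z)=\psi(t)$. We let $f_*\psi$ be the trace of $\psi$ along $f$. In the other case, $\langle\psi\rangle$ is the Kummer character of $z=\sqrt{\psi(t)}$, written additively, and $f_*\psi$ is the norm. The same definitions apply over $k$.

In the first case the elements $z_x:=\pi_xz$ satisfy $\gamma z_x=z_{x+\ve(\gamma)}+\langle\psi\rangle(\gamma|_x)$. Summing over $x$, or multiplying the analogous identities in the second case, gives
\begin{equation}\label{eq: transfer}
 \langle f_*\psi\rangle(\gamma)=\sum_x\langle\psi\rangle(\gamma|_x).
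\end{equation}
Let $\phi_1$ be the M\"obius map for which $f(x)=t$ reads $\wp(x)=\phi_1(t)$, respectively $x^2=\phi_1(t)$. Put $\phi_{\ell+1}:=f_*\phi_\ell$. Then $\ve=\langle\phi_1\rangle$, and \eqref{eq: transfer} gives
\begin{equation}\label{eq: chi}
 \chi_\ell\circ\rho=\langle\phi_\ell\rangle .
\end{equation}

Until Section~\ref{sec: grigorchuk}, $f$ is an Artin--Schreier map. A M\"obius map of order $p$ has a single fixed point, which is rational because $K$ is perfect. This justifies the coordinate chosen in the introduction. The function $\phi_1$ has its pole at $c_1$. Taking the logarithmic derivative of $\wp(x-q)=\prod_i(x+i-q)$ gives
\begin{equation}\label{eq: trace}
 f_*(1)=0,\qquad f_*\Big(\frac1{x-q}\Big)=\frac{-1}{\phi_1(t)-\wp(q)} .
\end{equation}
Also $f_*(x)$ is constant. So each $\phi_\ell$ is either constant or has a single simple pole, at $c_\ell$. It is constant exactly when $f$ is periodic and $\ell>n$.

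Suppose $c_0$ is not periodic, and translate so that $c_1=0$. Then $f=a/(\wp(x)-b)$, $\phi_1=b+a/t$, and $f'=f^2/a$. Put $\xi_\ell:=a\,(f^{\ell-1})'(0)\neq0$. Induction using \eqref{eq: trace} yields
\begin{equation}\label{eq: phi}
 \phi_\ell(t)=\xi_\ell\Big(\frac1{t-c_\ell}+\frac1{c_\ell}\Big)\qquad(\ell\geq2).
\end{equation}
If the orbit is finite, with $m,n,r,\lambda$ as in the introduction, this implies
\begin{equation}\label{eq: lambda}
 \phi_{\ell+r}=\lambda\phi_\ell\quad(\ell>m),\qquad \xi_n=\lambda\xi_m .
\end{equation}
The second identity uses $f'(c_m)=f'(c_n)$.

\begin{proposition}\label{prop: generic}
In the generic case $G_f=G_f\ar=W$. In the preperiodic case $G_{f,D}=W_D$.
\end{proposition}

\begin{proof}
Consider a nontrivial $\FF_p$-linear combination of the $\phi_\ell$, with $\ell\leq D$ in the preperiodic case. By \eqref{eq: phi} and \eqref{eq: lambda} it has a simple pole, so its character is nontrivial on $\Gamma$. Now apply \eqref{eq: chi} and Lemma~\ref{lem: frattini}.
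\end{proof}

\subsection{Inertia groups}

Assume from now on that $f$ is periodic or preperiodic. For $1\leq i\leq n$ we define an elementary abelian group $A_i$ and a homomorphism $\epsilon_i:\Gamma\to A_i$.

In the preperiodic case, put $A_i:=\FF_p$ and $\epsilon_i:=\langle\phi_i\rangle$ for $i\leq m$. For $i>m$ put
\[
 A_i:=\{u:h(S)u=0\},\qquad \epsilon_i:=\big(\langle\phi_{i+jr}\rangle\big)_{j\geq0}=\big(\langle\lambda^j\phi_i\rangle\big)_{j\geq0}.
\]

In the periodic case, let $F(\eta):=\mu(\eta^{1/p}-\eta)$. This is an additive surjection $k\to k$ with kernel $\FF_p$. Choose $\eta_j\in k$ with $\eta_0=1$ and $F(\eta_{j+1})=\eta_j$. These elements form an $\FF_p$-basis of $V:=\bigcup_j\ker F^j$. Let each $A_i$ be the group of all sequences in $\FF_p$, and put $\epsilon_i:=(\langle\eta_j\phi_i\rangle)_{j\geq0}$.

For a place $\fP$ of $\Omega$ over a point $y\in\PP^1(k)$, let $I_\fP\subseteq\Gamma$ be its inertia group. A character $\langle\psi\rangle$ vanishes on $I_\fP$ if $\psi$ is regular at $y$, and does not if $\psi$ has a simple pole there. Hence $\epsilon_i$ maps $I_\fP$ onto $A_i$ when $y=c_i$, and kills $I_\fP$ otherwise.

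Let $y_x$ be the value of $t_x$ at $\fP$. The place $\fP_x:=\pi_x\inv\fP$ lies over $y_x$. If $\gamma\in I_\fP$ and $\ve(\gamma)=0$, then $\gamma|_x\in I_{\fP_x}$. When $y\neq c_1$ the condition $\ve(\gamma)=0$ is automatic, and the points $y_x=y_0+x$ are the $p$ preimages of $y$.

\begin{lemma}\label{lem: local}
Let $\fP$ lie over $c_i$, and let $\gamma\in I_\fP$ with $\ve(\gamma)=0$. Put $u:=\epsilon_i(\gamma)$.
\begin{enumerate}
\item If $f$ is periodic and $i=1$, then $\epsilon_n(\gamma|_x)=Su$ for all $x$.
\item If $f$ is preperiodic, $i=m+1$, and $y_x=c_m$, then $\epsilon_m(\gamma|_x)=u_0$ and $\epsilon_n(\gamma|_{x+1})=Su$.
\item For any other $i\neq1$, if $y_x=c_{i-1}$, then $\epsilon_{i-1}(\gamma|_x)=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2) and (3), each function defining $\epsilon_i$ has the form $f_*\psi$, where $\psi$ has a single pole. In \eqref{eq: transfer}, only the term for which $y_x$ is that pole survives. In (3) the functions $\psi$ are those defining $\epsilon_{i-1}$. In (2) they are $\phi_m,\phi_n,\phi_{n+r},\ldots$, and $c_n=c_m+1$.

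For (1), note that if $\psi$ has its only pole at $q\neq\infty$, then $(f_*\psi)\circ f-\psi$ is regular at $q$. So $\phi_n\circ f^{n-1}-\phi_1$ is regular at $c_1$, and $\phi_n(f^n(x))-\wp(x)$ is regular at $\infty$. It follows that $\phi_n(t)-t/\mu$ is constant. Now
\[
 \eta_{j+1}\phi_1(t)=\eta_{j+1}\wp(t_x)=\wp\big(\eta_{j+1}^{1/p}t_x\big)+\eta_jt_x/\mu .
\]
Since $\gamma$ fixes $t_x$, this gives $\langle\eta_{j+1}\phi_1\rangle(\gamma)=\langle\eta_j\phi_n\rangle(\gamma|_x)$.
\end{proof}

Given a tuple $\iota=(\iota_1,\ldots,\iota_n)$ of homomorphisms $\iota_i:A_i\to W$, define another such tuple $R\iota$ by
\[
 (R\iota)_i(u):=\begin{cases}
 \s^{u_0}\Delta\iota_n(Su)&\text{periodic case, }i=1,\\
 \s^u&\text{preperiodic case, }i=1,\\
 \big(\iota_m(u_0),\iota_n(Su),1,\ldots,1\big)&\text{preperiodic case, }i=m+1,\\
 \big(\iota_{i-1}(u),1,\ldots,1\big)&\text{otherwise.}
 \end{cases}
\]
We call $\iota$ a \emph{conjugate solution} if each homomorphism $\iota_i$ is $W$-conjugate to $(R\iota)_i$.

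\begin{proposition}\label{prop: inertia}
If $\fP$ lies over $c_i$, then $\rho|_{I_\fP}=\iota_\fP\circ\epsilon_i$ for a unique homomorphism $\iota_\fP:A_i\to G_f$. For any choice of one place over each $c_i$, these homomorphisms form a conjugate solution, and their images generate $G_f$.
\end{proposition}

\begin{proof}
Let $J_\fP:=I_\fP\cap\ker\epsilon_i$ if $\fP$ lies over $c_i$ with $1\leq i\leq n$, and let $J_\fP:=I_\fP$ for all other places. Every $\gamma\in J_\fP$ has $\ve(\gamma)=0$. By Lemma~\ref{lem: local} and the forward invariance of $\{c_1,\ldots,c_n\}$, it also has $\gamma|_x\in J_{\fP_x}$ for all $x$. Induction on the level shows that $\rho(J_\fP)=1$. This gives the maps $\iota_\fP$. Two places over the same point give $G_f$-conjugate maps.

The tower is unramified away from the $c_i$, and $\PP^1_k$ has no nontrivial unramified covers. So the images of the chosen $\iota_\fP$ normally generate $G_f$, and they generate it by Lemma~\ref{lem: frattini}.

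It remains to check the conjugacies. For $i\neq1$, Lemma~\ref{lem: local} expresses $\iota_\fP$ in the required form, up to a cyclic shift and conjugation in each coordinate. For $i=1$ in the preperiodic case, $\iota_\fP(1)$ has order $p$ and root label $1$, so it is conjugate to $\s$.

For $i=1$ in the periodic case, we may likewise conjugate by an element of $\St_1$ so that $(1,0,0,\ldots)$ maps to $\s$. If $u_0=0$, the image of $u$ lies in $\St_1$ and commutes with $\s$, so it is diagonal. By Lemma~\ref{lem: local}(1) it equals $\Delta\iota'(Su)$ for a fixed conjugate $\iota'$ of $\iota_{\fP_0}$.
\end{proof}

\section{Model groups and semirigidity}\label{sec: models}

The tuple $R\iota$ modulo $\St_{\ell+1}$ depends only on $\iota$ modulo $\St_\ell$. So $R$ has a unique fixed point $\beta$, which is the tuple in Theorem~\ref{thm: presentation}. The \emph{model group} $M$ is the group generated by the $\beta_i(A_i)$.

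\subsection{Branching}

The group $M$ is self-similar and contains $\s$. Every element of every $\beta_i(A_i)$ occurs as a coordinate of an element of $M\cap\St_1$. (In the preperiodic case this uses $h_0\neq0$, which makes $S$ bijective on $A_n$.) Hence each coordinate projection $M\cap\St_1\to M$ is onto. It follows that
\[
 N:=\{g\in M:(g,1,\ldots,1)\in M\}
\]
is normal in $M$, and that $N^p\subseteq M$.

In the periodic case $N$ contains $\beta_i(A_i)$ for $i<n$, and $\Delta\beta_n(A_n)\subseteq\beta_1(A_1)$. Thus
\begin{equation}\label{eq: diagonal}
 M=\beta_n(A_n)N,\qquad \Delta M\subseteq M .
\end{equation}

In the preperiodic case $N$ contains $\beta_i(A_i)$ for $i\neq m,n$, as well as $\beta_n(Su)$ whenever $u_0=0$. So $M/N$ is generated by the two elements
\[
 s:=\beta_m(1),\qquad s':=\beta_n(Su),
\]
where $u\in A_n$ is any sequence with $u_0=1$. Their orders divide $p$, and $M$ contains all cyclic shifts of $(s,s',1,\ldots,1)$. Let $Q\subseteq M\times M$ be the projection of $M\cap\St_1$ to the coordinates $0$ and $1$.

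\begin{lemma}\label{lem: junction}
In the preperiodic case, for all $g,g'\in M$ there exist $v\in M$, $z\in\langle s\rangle$ and $z'\in\langle s'\rangle$ such that $(vgz,vg'z')\in Q$.
\end{lemma}

\begin{proof}
Since $N\times N\subseteq Q$, we may work modulo $N$.

Let $p$ be odd. The commutator of $(s,s',1,\ldots)$ and $(1,s,s',\ldots)$ is supported in one coordinate, so $M/N$ is abelian. Also $Q$ contains $(s',1)$ and $(1,s)$. Take $v=1$, and choose $z,z'$ so that $gz\in\langle s'\rangle N$ and $g'z'\in\langle s\rangle N$.

Let $p=2$ and $\varrho:=ss'$. Then $s\varrho s=\varrho\inv$, and $Q$ contains $(s,s')(s',s)=(\varrho,\varrho\inv)$. After multiplying on the right by $s$ or $s'$ if necessary, we may assume $g=\varrho^i$ and $g'=\varrho^j$ with $i,j\in\ZZ_2$. If $i+j$ is even, take $v=\varrho^{-(i+j)/2}$ and $z=z'=1$. If $i+j$ is odd, take $v=\varrho^{(i+j-1)/2}s$, $z=s$ and $z'=s'$. Then
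\[
 (vgz,vg'z')=\big(\varrho^{(j-i-1)/2},\varrho^{-(j-i-1)/2}\big)\in Q.\qedhere
\]
\end{proof}

\subsection{Semirigidity}

\begin{theorem}\label{thm: semirigidity}
If $\iota$ is a conjugate solution, then there are $w\in W$ and $g_1,\ldots,g_n\in M$ such that
\[
 \iota_i=wg_i\,\beta_i\,g_i\inv w\inv\qquad(1\leq i\leq n).
\]
Consequently the images of the $\iota_i$ generate $wMw\inv$.
\end{theorem}

\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem: frattini}. By compactness of $W\times M^n$, it is enough to prove the first modulo $\St_\ell$ for every $\ell$. We use induction on $\ell$, for all conjugate solutions at once. The case $\ell=0$ is trivial.

Conjugating the $\iota_j$ independently replaces each $(R\iota)_i$ by a conjugate, so it preserves the set of conjugate solutions. Each $\iota_j$ occurs in exactly one of the $(R\iota)_i$. After a simultaneous conjugation we may therefore write
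\[
 \iota_i=\s^{j_i}(R\iota')_i\,\s^{-j_i},\qquad j_1=0,
\]
where each $\iota'_j$ is a conjugate of $\iota_j$. By induction, $\iota'_j\equiv w\beta'_jw\inv\pmod{\St_\ell}$, where $\beta'_j=g_j\beta_jg_j\inv$ and $g_j\in M$.

We are free to replace $w$ by $wv\inv$ and each $g_j$ by $vg_jz_j$, for any $v\in M$ and $z_j\in\beta_j(A_j)$. In the periodic case we use this freedom to make $g_n=1$. In the preperiodic case we use Lemma~\ref{lem: junction} to arrange that $(g_m,g_n)\in Q$.

As $\Delta w$ commutes with $\s$, we have
\[
 (\Delta w)\inv\iota_i\,\Delta w\equiv\s^{j_i}(R\beta')_i\,\s^{-j_i}\pmod{\St_{\ell+1}} .
\]
So it suffices to show that each $(R\beta')_i$ is $M$-conjugate to $\beta_i$. For $i=1$ the two are equal. For $i=m+1$ in the preperiodic case, conjugate by an element of $M\cap\St_1$ whose first two coordinates are $g_m$ and $g_n$. For any other $i$, conjugate by an element of $M\cap\St_1$ whose first coordinate is $g_{i-1}$.
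\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: presentation}]
Combine Propositions~\ref{prop: generic} and~\ref{prop: inertia} with Theorem~\ref{thm: semirigidity}.
\end{proof}

\section{Finite levels and constant field extensions}\label{sec: levels}

We now prove Theorem~\ref{thm: table}. Its first row is Proposition~\ref{prop: generic}. In each row, the dimension follows from the order formula.

\subsection{The periodic case}

\begin{lemma}\label{lem: retraction}
There is a homomorphism $\theta:M\to A_1$ with $\theta\circ\beta_1=\mathrm{id}$. Moreover $d_\ell(M)=(p-1)\lfloor\ell/n\rfloor$.
\end{lemma}

\begin{proof}
Let $k_i(\ell):=\#\{j\geq0:i+jn\leq\ell\}$. Then $k_1(\ell+1)=1+k_n(\ell)$, and $k_i(\ell+1)=k_{i-1}(\ell)$ for $i>1$. By induction, $\beta_i(u)\in\St_\ell$ whenever the first $k_i(\ell)$ entries of $u$ vanish.

We construct homomorphisms $\theta_i^\ell:M_\ell\to\FF_p^{k_i(\ell)}$ which send $\beta_i(u)$ to the first $k_i(\ell)$ entries of $u$ and kill $\beta_j$ for $j\neq i$. Suppose they exist at level $\ell$. For $g\in M$, the value $\theta_n^\ell(g_x)$ does not depend on $x$, because this holds for the generators and is preserved by products. So we may take
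\[
 \theta_1^{\ell+1}(g):=\big(\chi_1(g),\theta_n^\ell(g_0)\big),\qquad \theta_i^{\ell+1}(g):=\sum_x\theta_{i-1}^\ell(g_x)\quad(i>1).
\]
Let $\theta$ be the limit of the $\theta_1^\ell$.

By \eqref{eq: diagonal} we have $\ker\theta_n^\ell=N_\ell$. Since $M$ contains $N^p$ and $\Delta M$, the group $(M\cap\St_1)_{\ell+1}$ consists of all tuples in $M_\ell^p$ on which $\theta_n^\ell$ is constant. Finally, $k_n(\ell)=\lfloor\ell/n\rfloor$.
\end{proof}

With \eqref{eq: order recursion}, this gives the order formula.

\begin{lemma}\label{lem: inner}
If $w\in W$ and $w\beta_iw\inv$ is $M$-conjugate to $\beta_i$ for every $i$, then $w\in M$.
\end{lemma}

\begin{proof}
We show by induction on $\ell$ that every such $w$ lies in $M\St_\ell$. After multiplying by an element of $M$, we may assume that $w$ centralizes $\beta_1(A_1)=\langle\s\rangle\times\Delta\beta_n(A_n)$. After multiplying by a power of $\s$, we have $w=\Delta w'$, where $w'$ centralizes $\beta_n(A_n)$.

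For $i>1$, an element of $M$ which conjugates $\beta_i$ to $w\beta_iw\inv$ lies in $\St_1$, because both maps are nontrivial and supported in coordinate $0$. Hence $w'\beta_{i-1}w'^{-1}$ is $M$-conjugate to $\beta_{i-1}$. So $w'$ satisfies the hypothesis, and $w'\in M\St_\ell$ by induction. Then $w\in M\St_{\ell+1}$ by \eqref{eq: diagonal}.
\end{proof}

\begin{proposition}
In the periodic case $\widehat K_f=K(V)=K\big((\mu\wp)^{-\infty}(0)\big)$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma_K$ restrict to $\tau\in\Gal(k/K)$. For $\gamma'\in\Gamma$ and $\eta\in k$,
\begin{equation}\label{eq: conjugation}
 \langle\eta\phi_i\rangle(\gamma\gamma'\gamma\inv)=\langle\tau\inv(\eta)\phi_i\rangle(\gamma').
\end{equation}
Suppose $\tau$ fixes $V$. Then $\rho(\gamma)\iota_\fP\rho(\gamma)\inv=\iota_{\gamma\fP}$, which is $G_f$-conjugate to $\iota_\fP$. Theorem~\ref{thm: semirigidity} and Lemma~\ref{lem: inner} give $\rho(\gamma)\in G_f$. So $\tau$ fixes $\widehat K_f$.

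Conversely, suppose $\tau$ fixes $\widehat K_f$, and choose the lift $\gamma$ with $\rho(\gamma)=1$. Transport $\theta$ to $G_f$ using Theorem~\ref{thm: semirigidity}. As $A_1$ is abelian, $\theta\rho=\epsilon_1$ on every inertia group over $c_1$. So $\epsilon_1(\gamma\gamma'\gamma\inv)=\epsilon_1(\gamma')$ for $\gamma'$ in such a group. By \eqref{eq: conjugation}, $(\eta_j-\tau\inv\eta_j)\phi_1$ has no pole, so $\tau$ fixes $V$. Thus $\widehat K_f=K(V)$.

The field $K(V)$ depends only on $\mu$, so it is also the constant field of the additive map $C=\mu\wp$. If $C^\ell(t')=t$, then $K(C^{-\ell}(t))=K(C^{-\ell}(0))(t')$. This gives the second equality.
\end{proof}

\subsection{The preperiodic case}

We bound the two indices in Lemma~\ref{lem: sandwich}, the first by group theory and the second by explicit Artin--Schreier relations.

\begin{lemma}\label{lem: no 231}
For $p=2$, no map has $(m,n,\lambda)=(2,3,1)$.
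\end{lemma}

\begin{proof}
If $(m,n)=(2,3)$, then $b=a/c_2$ and $c_3=c_2+1$. Hence $c_2c_3=\wp(c_2)=\phi_1(c_3)=a/(c_2c_3)$, and $\lambda=c_3^2/a=c_2^{-2}$. If $\lambda=1$, then $c_3=0=c_1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem: upper}
Outside the Latt\`es case, $[M^p:M\cap\St_1]\leq p^\delta$.
\end{lemma}

\begin{proof}
For odd $p$ the group $M/N$ is abelian, and the shifts of $(s,s',1,\ldots,1)$ show that $M^p=(M\cap\St_1)\langle s'\rangle^p$. So the index is at most $p^p$.

Let $p=2$. The index is at most $|M/N|$, since $M\cap\St_1$ maps onto the first coordinate and contains $1\times N$.

Suppose first that $re\geq2$. Then $s'$ can be chosen with one trivial coordinate. This is automatic if $r\geq2$, and otherwise we take $u_0=1$ and $u_1=0$. If $m=1$, then $s=\s$, so $s'$ commutes with $ss's$ and $|M/N|\leq8$. If $m\geq2$, then $s$ also has a trivial coordinate, so $s'$ commutes with $s$ or with $\s s\s$. As $\s\in N$, this gives $|M/N|\leq4$.

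Now suppose $r=e=1$, so that $\lambda=1$. Then $m\geq3$, by hypothesis and Lemma~\ref{lem: no 231}. We have $s=(\beta_{m-1}(1),1)$ and $s'=(s,s')$, and both $\beta_{m-1}(1)$ and $s$ are supported in coordinate $0$. So $s'$ commutes with the conjugate of $s$ by $\beta_2(1)=(\s,1)\in N$. Again $|M/N|\leq4$.
\end{proof}

Write $L_\ell:=K(f^{-\ell}(t))$ and $K':=K(\wp\inv\kappa)$.

\begin{lemma}\label{lem: lower}
Outside the Latt\`es case, $K'\subseteq L_{D+1}$, and the image of $\Gamma_{K'}$ in $W_{D+1}$ has index at least $p^\delta$.
\end{lemma}

\begin{proof}
Let $v\in f^{-j}(t)$. Choose one preimage of each point of $f^{-(i-1)}(v)$, and let $z_i(v)$ be their sum. Then
\[
 z_i(v)\in L_{i+j},\qquad \wp(z_i(v))=\phi_i(v).
\]
If $\gamma$ fixes $L_D$ and $j\leq D$, let $\Sigma_\gamma(v)$ be the sum of the labels of $\rho(\gamma)$ at the level $D$ vertices above $v$. Then $\gamma$ translates $z_{D+1-j}(v)$ by $\Sigma_\gamma(v)$. We will find $\delta$ independent linear conditions on these labels which hold whenever $\gamma$ fixes $K'L_D$.

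\smallskip
\emph{Case 1: $p$ is odd or $m\geq2$.} Since $h(\lambda)=0$, equations \eqref{eq: phi} and \eqref{eq: lambda} give
\[
 \sum_{j=1}^eh_j\phi_{m+jr}(x)=-h_0\,\xi_m\Big(\frac1{x-c_n}+\frac1{c_n}\Big).
\]
As $c_n=c_m+1$, it follows that
\[
 h_0\,\phi_m(x-1)+\sum_{j=1}^eh_j\phi_{m+jr}(x)=h_0\kappa',
\]
where $\kappa'=\xi_m/(c_mc_n)=\kappa$ if $m\geq2$, and $\kappa'=b-a$ if $m=1$. In the latter case $a+b=\phi_1(c_n)=\wp(c_{n-1})$, so $\kappa'\equiv-2a$ modulo $\wp(K)$. In both cases $K(\wp\inv\kappa')=K'$.

For each $v\in f\inv(t)$, the element $h_0z_m(v-1)+\sum_{j\geq1}h_jz_{m+jr}(v)$ therefore generates $K'$ over $K$. Its last term is $z_D(v)\in L_{D+1}$, and the other terms lie in $L_D$. So $K'\subseteq L_{D+1}$, and $\Sigma_\gamma(v)=0$ whenever $\gamma$ fixes $K'L_D$. These are $p$ independent conditions.

\smallskip
\emph{Case 2: $p=2$, $m=1$ and $D\geq3$.} Here $c_n=1$. Let $\psi:=\sum_{j=1}^eh_j\phi_{jr}$. Put $(q,\zeta):=(c_r,0)$ if $r\geq2$, and $(q,\zeta):=(1,h_1)$ if $r=1$. In both cases $f(q)=1$. We claim that
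\begin{equation}\label{eq: psi}
 \psi(x)=a^2\Big(\frac1{x+q}+\frac1q\Big)+\zeta\,\phi_2(f(x)).
\end{equation}
If $r\geq2$, then $\psi=\lambda\inv\phi_r$ and $\xi_r=\xi_n/f'(q)=\lambda a^2$, as required. If $r=1$, then $a=b=\lambda\inv$, $\phi_1=a(x+1)/x$ and $\phi_2=x/(x+1)$. So
\[
 \psi=h_1\phi_1+(a^2+h_1a)\phi_2=a^2\phi_2+h_1a/\wp(x),
\]
and $a/\wp(x)=\phi_2(f(x))$. This proves \eqref{eq: psi}.

Let $v\in f\inv(t_0)$ and $v'\in f\inv(t_1)$, and put $X:=v+q$ and $X':=v'+q$. Since $\wp(q)=a+b$, we have $\wp(X)=at_1/t_0$ and $\wp(X')=at_0/t_1$. Thus $\wp(X)\wp(X')=a^2$, and
\[
 \frac{a^2}X+\frac{a^2}{X'}=(X+1)(X'+1)(X+X')=a^2+\wp\big((X+1)(X'+1)\big).
\]
Also $\phi_2(t_0),\phi_2(t_1)\in\wp(L_3)$. The last term of $\psi$ is $\phi_{D-1}$, and its other terms take values in $\wp(L_D)$ at $v$ and $v'$. Hence
\[
 \phi_{D-1}(v)+\phi_{D-1}(v')\equiv a^2\equiv a\pmod{\wp(L_D)} .
\]
So $K'\subseteq L_{D+1}$, and $\Sigma_\gamma(v)=\Sigma_\gamma(v')$ whenever $\gamma$ fixes $K'L_D$. Thus $\Sigma_\gamma$ takes the same value at all four vertices of level $2$. These are three independent conditions.
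\end{proof}

Now apply Lemma~\ref{lem: sandwich} to $H=M$ and $H'=\rho(\Gamma_{K'})$. Its hypotheses hold by Theorem~\ref{thm: presentation}, Proposition~\ref{prop: generic}, and Lemmas~\ref{lem: upper} and~\ref{lem: lower}. We obtain the order formula and the equality $\rho(\Gamma_{K'})=G_f$. Together with $K'\subseteq L_{D+1}$, this gives $\widehat K_f=K'$.

\subsection{The Latt\`es case}

Here $a=b=1$, so $f$ is defined over $\FF_2$. The group $M$ is generated by the involutions $\s$ and $s'=(\s,s')$. Every $\chi_\ell$ equals $1$ on $\s s'$, so this element is transitive on every level. For $\ell\geq2$ it follows that $M_\ell$ is dihedral of order $2^{\ell+1}$.

The Galois closure of $f^\ell$ has two branch points. Each has inertia of order $2$ and different exponent $2$, so the curve has genus $1$ by the Riemann--Hurwitz formula. The cyclic subgroup of order $2^\ell$ meets every inertia group trivially, so it acts freely.

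If the constant field over $\FF_2$ were a finite field $\FF_q$, these actions would all be defined over $\FF_q$. But a genus one curve over $\FF_q$ has between $1$ and $(\sqrt q+1)^2$ rational points, a contradiction for large $\ell$. So the constant field is an infinite pro-$2$ extension of $\FF_2$, and there is only one. This completes the proof of Theorem~\ref{thm: table}.

\section{The Grigorchuk group}\label{sec: grigorchuk}

In this section $p=2$. By Example~\ref{ex: sunic}, $\Gri$ is the model group with $(m,n)=(1,2)$ and $h=z^2+z+1$. So $D=\delta=3$.

\subsection{A recognition criterion}

The values of $(\chi_1,\chi_2,\chi_3,\chi_4)$ on $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ are
\[
 (1,0,0,0),\qquad(0,1,1,0),\qquad(0,1,0,1),\qquad(0,0,1,1).
\]
The group $\Gri\cap\St_1$ is generated by $\mathsf b,\mathsf c,\mathsf d$ and their conjugates by $\s$. Checking on generators shows that every conjugate $G$ of $\Gri$ has the following properties.
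\begin{enumerate}
\item[(G1)] The characters $\chi_1,\chi_2,\chi_3$ are independent on $G$, and $\chi_2+\chi_3+\chi_4=0$ on $G$.
\item[(G2)] $\chi_1(g_0)=\chi_4(g_1)$ for all $(g_0,g_1)\in G\cap\St_1$.
\end{enumerate}

Let $D_8=\langle\s\rangle\ltimes\FF_2^2$ be the dihedral group of order $8$. Define a surjective homomorphism $\Psi:W\to D_8$, which factors through $W_3$, by
\[
 \Psi\big(\s^j(g_0,g_1)\big):=\s^j\big(\chi_2(g_0)+\chi_1(g_1),\ \chi_2(g_1)+\chi_1(g_0)\big).
\]

\begin{proposition}\label{prop: recognition}
Let $G\subseteq W$ be self-similar, and suppose that
\begin{enumerate}
\item $G_3=W_3$,
\item $G$ contains an involution outside $\St_1$, and
\item $\{(\Psi(g_0),\Psi(g_1)):(g_0,g_1)\in G\cap\St_1\}$ is the graph of a non-inner automorphism $\tau$ of $D_8$.
\end{enumerate}
Then $G$ is conjugate to $\Gri$ in $W$.
\end{proposition}

\begin{proof}
We first describe $\Gri$. We have $\Psi(\mathsf a)=\s$, $\Psi(\mathsf b)=1$ and $\Psi(\mathsf c)=\Psi(\mathsf d)=(0,1)$. So $\Gri$ satisfies (3) for the involution $\tau_0$ which exchanges $\s$ and $(0,1)$. Since $\Gri_4$ has index $8$ in $W_4$ by Theorem~\ref{thm: table},
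\[
 \Gri_4=\{\s^j(g_0,g_1)\in W_4:\Psi(g_1)=\tau_0\Psi(g_0)\}.
\]
The elements $g$ such that $g_v\in\Gri\St_4$ for every word $v$ form a self-similar group containing $\Gri$. By Lemmas~\ref{lem: sandwich} and~\ref{lem: upper}, this group equals $\Gri$. This recovers the description in~\cite{G05}.

Next we show that $G_4$ is conjugate into $\Gri_4$. By (2), conjugating by an element of $\St_1$ produces a group containing $\s$. This changes $\tau$ only by inner automorphisms. The graph is then symmetric, so $\tau$ is an involution. In $\Aut(D_8)\cong D_8$ the two non-inner involutions are conjugate under inner automorphisms. So a further conjugation by an element of $\Delta W$ gives $\tau=\tau_0$. Thus $G\subseteq w\Gri w\inv\St_4$ for some $w\in W$.

Finally we construct $u\in W$ with $u_v\in w\Gri\St_4$ for every word $v$, choosing its labels level by level. At each step $u_v$ is prescribed modulo $\St_3$. It can be extended as required, because $w\Gri$ maps onto $W_3$.

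Let $g\in G$. Every section of $u\inv gu$ has the form $u_{v''}\inv\,g_{v'}\,u_v$ with $g_{v'}\in G$, and so lies in $\Gri\St_4$. Hence $u\inv Gu\subseteq\Gri$. Since $\Gri$ has three generators, (1) and Lemma~\ref{lem: frattini} give equality.
\end{proof}

\subsection{The tame maps}

Let $\cchar K\neq2$. Let $P$ be the sextic in Theorem~\ref{thm: grigorchuk}, and let $\nu\in K$ be a root. Since $P(0)=P(-1)=P(-2)=4$ and $P(1)=64$, we have $\nu\neq0,\pm1,-2$. So $f=f_\nu$ has degree $2$, with
\[
 \phi_1(t)=\frac{2\nu(t+1)}{(\nu+1)(t+\nu)},\qquad y:=f(\nu)=-\frac{\nu^2+2\nu+2}{\nu+2}.
\]
We have $P(\nu)=(\nu+1)^2(\nu^2+2\nu+2)^2-4\nu(\nu+2)^2$. So the equation $P(\nu)=0$ says that $y^2=4\nu/(\nu+1)^2=\phi_1(1)$, that is, $f(y)=1$. The critical orbits are
\[
 0\mapsto-1\mapsto\nu,\qquad\infty\mapsto-\nu\mapsto y,\qquad 1\mapsto\nu\mapsto y\mapsto1 .
\]
The points $\pm1,\pm\nu,y$ are finite and nonzero. They are distinct, because $y=\pm1$ would give $\nu=1$, and $y=\pm\nu$ would give $y=1$.

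\begin{proposition}\label{prop: tame}
The group $G_f$ is conjugate to $\Gri$, and $\widehat K_f=K\big(\sqrt{2+2y}\big)$.
\end{proposition}

\begin{proof}
If $\psi$ has divisor $(q_1)-(q_2)$ with $q_1,q_2$ finite, then $f_*\psi$ has divisor $(f(q_1))-(f(q_2))$ and takes the value $\psi(\infty)^2$ at $-\nu$. So, after scaling by squares in $K^\times$, the functions $\phi_2,\phi_3,\phi_4$ have divisors
\[
 (\nu)-(y),\qquad(y)-(1),\qquad(1)-(\nu),
\]
and take the value $1$ at $-\nu$. Comparing divisors and values at $-\nu$ gives
\begin{equation}\label{eq: tame relations}
 \phi_2\phi_3\phi_4=1,\qquad\phi_4(t)=\phi_1(-t).
\end{equation}

Let $K':=K(\sqrt{2+2y})$. We verify the hypotheses of Proposition~\ref{prop: recognition} for $\rho(\Gamma_{K'})$. The functions $\phi_1,\phi_2,\phi_3$ are independent modulo squares in $k(t)$, which gives (1). The only preimage of $-1$ is $0$, which is not post-critical. So inertia over $-1$ acts through a group of order $2$ which is faithful on level one. This gives (2).

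For (3), let $E$ be the separable extension of $K(t)$ cut out by $\Psi\rho$. It is generated by $t_0$ and the square roots of $\phi_2(\pm t_0)\phi_1(\mp t_0)$. By \eqref{eq: tame relations},
\[
 E=K\big(t_0,\sqrt{\phi_3(t_0)},\sqrt{\phi_3(-t_0)}\big)=K\big(t_0,\sqrt{\phi_1(-t)},\sqrt{\phi_3(t_0)}\big).
\]
Put $X:=\pi_0(t_0)$ and $X':=\pi_1(t_0)$, so that $X^2=\phi_1(t_0)$ and $X'^2=\phi_1(-t_0)$. Then
\[
 \pi_0E=K\big(X,X',\sqrt{\phi_3(X)}\big),\qquad\pi_1E=K\big(X,X',\sqrt{\phi_3(X')}\big).
\]
Let $A:=(X-1)(X'-1)$ and $B:=(X+1)(X'+1)$. From $\phi_1(t)-1=\frac{(\nu-1)(t-\nu)}{(\nu+1)(t+\nu)}$ we get
\[
 AB=\frac{(\nu-1)^2}{(\nu+1)^2}=1-y^2 .
\]
Therefore
\[
 2(X-y)(X'-y)=(1+y)A+(1-y)B-2(1-y^2)=\frac{(1+y)(A-1+y)^2}{A}.
\]
Up to a square, $\phi_3(X)\phi_3(X')$ equals $(X-y)(X'-y)/A$. So it is $2+2y$ times a square in $K(X,X')$.

It follows that $K'\subseteq\widehat K_f$ and $K'\pi_0E=K'\pi_1E$. Hence the two surjections $\gamma\mapsto\Psi\rho(\gamma|_x)$ from $\Gamma_{K'}\cap\ker\ve$ to $D_8$ have the same kernel, and they differ by an automorphism of $D_8$. This automorphism is not inner, because $k(X)\neq k(X')$. This proves (3).

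So $\rho(\Gamma_{K'})$ is conjugate to $\Gri$. The same argument over $k$ shows that its subgroup $G_f$ is also conjugate to $\Gri$. The two groups have equal orders at every level, so they coincide and $\widehat K_f=K'$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm: grigorchuk}]
The maps $f_\nu$ are covered by Proposition~\ref{prop: tame}. The map $\omega(x+1/x)$ has group $\Gri$ by Example~\ref{ex: sunic}. Its normal form \eqref{eq: normal form} has $m=1$ and $a=\omega$. By Theorem~\ref{thm: table} its constant field is $K(\wp\inv\omega)=K\FF_{16}$.

Conversely, suppose that $G_f$ is conjugate to $\Gri$, so that (G1) and (G2) hold.

Let $\cchar k=2$. By (G1), the functions $\phi_2,\phi_3,\phi_4$ are nonconstant and their sum has no pole. So $c_2=c_3=c_4$. The point $c_0$ is not periodic, since otherwise $n=1$ and $\phi_2$ would be constant. Thus $(m,n)=(1,2)$, and \eqref{eq: lambda} gives $1+\lambda+\lambda^2=0$. In \eqref{eq: normal form} we have $a=b=\lambda\inv$, so $f$ is conjugate to $\lambda\inv(x+1/x)$.

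Let $\cchar k\neq2$, and put the critical points at $0$ and $\infty$. The divisor of $\phi_\ell$ is $(f^\ell(0))-(f^\ell(\infty))$. Write $Z_\ell:=\{f^\ell(0),f^\ell(\infty)\}$. By (G1), the sets $Z_2,Z_3,Z_4$ are the three two-element subsets of a three-element set, and $Z_1$ differs from each of them. Since $f(Z_\ell)=Z_{\ell+1}$, the map $f$ permutes the three points cyclically. Name them $q_1\mapsto q_2\mapsto q_3$ so that $Z_4=\{q_1,q_2\}$ and $Z_2=\{q_2,q_3\}$.

By (G2), $\phi_1(t_0)\phi_4(-t_0)$ is a square in $k(t_0)$. So $Z_1=\{-q_1,-q_2\}$. If $q_1$ were critical, then $Z_1$ would contain $q_1=-q_1$ and $q_2=f(q_1)$, giving $Z_1=Z_4$. In the same way, if $q_2$ were critical, then $Z_1=Z_2$. So neither point is critical.

After scaling, and conjugating by $1/x$ if necessary, we may assume that
\[
 f(0)=-1,\qquad f(\infty)=-\nu,\qquad f(1)=\nu,
\]
where $q_1=1$ and $\nu:=q_2$. These conditions determine $f$ as a M\"obius function of $x^2$, and they give the formula for $f_\nu$. The remaining condition $f^2(\nu)=1$ is the equation $P(\nu)=0$.
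\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: specialization}]
Each $f^\ell$ is \'etale over $\alpha$. So the Galois group in question, acting on the tree of preimages of $\alpha$, is a subgroup of the arithmetic group over $\widehat K_f$, which is $\Gri$. By Lemma~\ref{lem: frattini} it is all of $\Gri$ exactly when it maps onto $W_3$, a group of order $2^7$. This is the Frattini argument of~\cite{BGJT}.

Over a number field, Hilbert's irreducibility theorem gives this condition for all $\alpha$ outside a thin set. Finally, the field generated by the iterated preimages of a point under a post-critically finite rational map over a number field is ramified at only finitely many primes~\cite{BIJ}.
\end{proof}

\end{document}
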